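\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fr}{\mathfrak}
\newcommand{\ru}{\mathrm u}

\begin{document}

\title{Orbits of arbitrary subgroups on the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

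\subjclass[2020]{14M15, 14M27, 14L30}
\keywords{Orbits of a Borel subgroup, complexity, strongly solvable subgroups, Weyl group action}

\begin{abstract}
Let $G$ be a connected complex reductive group with Borel subgroup $B$. Gandini and Pezzini parametrized the orbits on $G/B$ of a spherical subgroup $H\subset B$ by reduced pairs. We remove the assumption that $H$ is spherical. For an arbitrary closed subgroup $H\subset G$ we divide the orbits into finitely many packets, we compute the number of parameters in each packet, and we extend Knop's action of the Weyl group to the set of all orbits. If $H\subset B$, the packets are indexed by reduced pairs and we give normal forms for their elements. In this case the space of orbits is a union of tori and rational curves whenever $G/H$ has complexity at most two, and this bound is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a connected complex reductive group $G$, a Borel subgroup $B$ with unipotent radical $U$, and a maximal torus $T\subset B$, with root system $\Phi$ and Weyl group $W$. The orbits of a closed subgroup $H\subset G$ on the flag variety correspond to the orbits of $B$ on $G/H$, and we write $\sB(G/H)$ for the set of the latter. The codimension $c(G/H)$ of a general orbit is the \emph{complexity} of $G/H$, and $H$ is \emph{spherical} if it is zero. By a theorem of Brion \cite{Br} and Vinberg \cite{Vi}, this is exactly the case in which $\sB(G/H)$ is finite.

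For spherical $H$, Knop \cite{Kn2} constructed an action of $W$ on $\sB(G/H)$, and Ressayre \cite{Re} separated its orbits by means of conjugacy classes of tori in $H$. If moreover $H$ is \emph{strongly solvable}, that is, contained in a Borel subgroup, Gandini and Pezzini \cite{GP} parametrized $\sB(G/H)$ by certain \emph{reduced pairs} and computed the stabilizers of Knop's action, extending results of Timashev \cite{Ti} and Hashimoto \cite{Ha}. See \cite{CE}, \cite{KS} for more recent work in the spherical setting.

In positive complexity, the general results known to us concern the largest families of orbits. Vinberg \cite{Vi} showed that no family depends on more than $c(G/H)$ parameters, and Knop \cite{Kn2} defined his action on the families which attain this bound. The purpose of this paper is to describe \emph{all} the orbits, with no assumption on the complexity.

We begin with a closed subgroup $H\subset B$, conjugated so that $H=T_HH^\ru$ with $T_H=T\cap H$ and $H^\ru=U\cap H$. Let $\overline\Psi$ be the list of the weights of $T_H$ in $\fr u/\fr h^\ru$, repeated according to multiplicity. Linear relations among weights are understood after tensoring with $\mathbb Q$. A subset $I\subset\overline\Psi$ is \emph{closed} if it contains every member of $\overline\Psi$ lying in its span. In this case we set
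$$
\delta(I)=|I|-\rk I,
$$
and we let $S_I\subset T_H$ be the identity component of the common kernel of $I$. Following Avdeev \cite{Av}, a positive root $\alpha$ is \emph{active} if $U_\alpha\not\subset H$. Let $\Psi_I$ be the set of active roots which are trivial on $S_I$. As in \cite{GP}, we put $\Phi_I=\Z\Psi_I\cap\Phi$, and for $w\in W$ we call $(w,I)$ a \emph{reduced pair} if $w(\Phi_I^+)\subset\Phi^-$.

Let $G_I\supset T$ be the connected reductive subgroup with root system $\Phi_I$, let $W_I$ be its Weyl group, with longest element $w_I$, and set $B_I=B\cap G_I$ and $H_I=H\cap G_I$. Let $\sC_I$ be the set of $B_I$-orbits in $G_I/H_I$ whose stabilizers have the central torus $S_I$ as a maximal torus. Explicit representatives for these orbits are given in Proposition~\ref{prop:normal}. Finally, for a generic $\xi\in\fr t$ orthogonal to $\operatorname{Lie}S_I$, consider the Hamiltonian reduction of its adjoint orbit,
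$$
\cM_I=(G_I\xi\cap\fr h_I^\perp)/H_I .
$$
Square brackets will denote classes in the Grothendieck ring of varieties, and $\LL=[\A^1]$.

\begin{maintheorem}[Theorem~\ref{thm:solvable}]\label{main1}
Let $H$ be any closed subgroup of $B$. The map $(w,I,\gamma)\mapsto\sO_{w,I,\gamma}=Bww_I\gamma$ is a bijection from the set of triples with $(w,I)$ a reduced pair and $\gamma\in\sC_I$ onto $\sB(G/H)$. The set $\sC_I$ has dimension $\delta(I)$ and contains exactly one family of this dimension. In particular it is a point if and only if $I$ is linearly independent. Moreover $\cM_I$ is irreducible, and
$$
[\sB(G/H)]=\sum_{I\ \mathrm{closed}}|W/W_I|\,[\sC_I],\qquad \LL^{\delta(I)}[\sC_I]=[\cM_I].
$$
\end{maintheorem}

The subgroup $H$ is spherical precisely when $\overline\Psi$ is linearly independent. Then every subset is closed and every $\sC_I$ is a point, and we obtain the parametrization and the counting formula of \cite{GP}.

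The assumption that $H$ is solvable can be removed as well. For a torus $S\subset H$, with centralizers $G^S$ and $H^S$, define
$$
\delta(S)=\dim(\text{flag variety of }G^S)-\dim H^S/S .
$$
We call $S$ \emph{admissible} if $\delta(S)\geqslant\delta(S')$ for every torus $S'$ with $S\subset S'\subset H$. This condition can be read off from the weights of a maximal torus of $H$ in $\fr g$ and $\fr h$.

\begin{maintheorem}[Theorems~\ref{thm:packet}, \ref{thm:admissible}, \ref{thm:action} and \ref{thm:solvable}]\label{main2}
Let $H$ be any closed subgroup of $G$. There are a natural partition of $\sB(G/H)$ into finitely many packets, and an action of $W$ on the whole set $\sB(G/H)$ which permutes the packets, with the following properties.
\begin{itemize}
\item[i)] The $W$-orbits of packets correspond bijectively to the $H$-conjugacy classes of admissible tori.
\item[ii)] A packet attached to $S$ has dimension $\delta(S)$ and contains exactly one family of this dimension. It is a single orbit if and only if $\delta(S)=0$.
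\item[iii)] If $H$ is spherical, the action is that of Knop.
\item[iv)] If $H\subset B$, the packets are the sets $\{\sO_{w,I,\gamma}:\gamma\in\sC_I\}$. The $W$-orbits in $\sB(G/H)$ are classified by the pairs $(I,\gamma)$, and the stabilizer of $\sO_{w,I,\gamma}$ is $wW_Iw^{-1}$.
\end{itemize}
\end{maintheorem}

The obvious extensions of Knop's involutions to the set of all orbits do not satisfy the braid relations (Example~\ref{ex:braid}). The packets tell us how to correct them.

We then return to strongly solvable subgroups and ask how explicit the sets $\sC_I$ can be made. In complexity one, every $\sC_I$ which is not a point has $\delta(I)=1$, and it is again described by a sign condition on roots. In Section~\ref{s:small} we define a set $\Gamma_I$, consisting of $\C^*$ and of one point for each weight which occurs in the linear relation on $I$, and a finite set $\Gamma'_I$ of classes of roots. We also attach a subset $R_\theta\subset\Phi_I^+$ to each $\theta\in\Gamma_I\sqcup\Gamma_I'$.

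\begin{maintheorem}[Theorem~\ref{thm:one}]\label{main3}
Suppose that $H\subset B$ and $\delta(I)=1$. Then $\sC_I$ is in natural bijection with the set of pairs $(v,\theta)\in W_I\times(\Gamma_I\sqcup\Gamma'_I)$ such that $v(R_\theta)\subset\Phi^-$, the pairs $(w_I,\theta)$ with $\theta\in\Gamma'_I$ being excluded.
\end{maintheorem}

One might hope that $\sB(G/H)$ is always made of tori, up to finitely many points, so that the counting formula of \cite{GP} would become a polynomial in $\LL$. Our last result finds the exact complexity at which this fails, and shows that in general the sets $\sC_I$ are as complicated as arbitrary varieties.

\begin{maintheorem}[Theorems~\ref{thm:two} and \ref{thm:wild}]\label{main4}
If $H\subset B$ and $c(G/H)\leqslant2$, then $\sB(G/H)$ is a finite disjoint union of tori and rational curves, so that $[\sB(G/H)]\in\Z[\LL]$. For every elliptic curve $C$ there is a connected solvable subgroup $H$ of $G=\mathrm{Sp}_4\times\mathrm{Sp}_4$ with $c(G/H)=3$ and $[\sB(G/H)]\in[C]+\Z[\LL]$. After inverting $3(\LL+1)$, the classes $[\sB(G/H)]$ with $H$ connected solvable span the Grothendieck ring over $\Z[\LL,(3\LL+3)^{-1}]$.
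\end{maintheorem}

Several ideas in the proofs come from elsewhere. The passage to the fixed points of a maximal torus of a stabilizer is Ressayre's \cite{Re}, and the use of the cotangent bundle to produce a Weyl group action is Knop's \cite{Kn1}, \cite{Kn2}. Theorem~\ref{main2} is modelled on Kac's theorem on indecomposable representations of quivers \cite{Ka}. The key step, lifting every orbit to a generic fiber of a moment map, adapts an argument of Crawley-Boevey \cite{CB} and of Crawley-Boevey and Van den Bergh \cite{CV}, and admissibility is an analogue of the inequalities in \cite{CB}. The last claim of Theorem~\ref{main4} is in the spirit of Belkale and Brosnan \cite{BB}. We do not discuss the closure order.

The paper is organized as follows. Section~\ref{s:prelim} contains preliminaries. In Section~\ref{s:slices} we construct smooth subvarieties of $G/H$ which meet all the orbits of a given type, and we use their components to define the packets. In Section~\ref{s:action} we construct the action of $W$. In Section~\ref{s:solvable} we specialize to strongly solvable subgroups and complete the proofs of Theorems~\ref{main1} and \ref{main2}. Theorems~\ref{main3} and \ref{main4} are proved in Section~\ref{s:small}.

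\section{Notation and preliminaries}\label{s:prelim}

\subsection{Generalities}

We work over $\C$. Lie algebras are denoted by fraktur letters, the adjoint action by $g\xi$, stabilizers by $K_x$, identity components by $K^\circ$, and fixed loci and centralizers of a torus $S$ by $Z^S$ and $K^S$. For a root $\alpha$ we fix a root vector $e_\alpha$ and write $u_\alpha(t)=\exp(te_\alpha)\in U_\alpha$. If $\alpha$ is simple, $P_\alpha\supset B$ is the corresponding minimal parabolic subgroup. A representative of $w\in W$ is denoted by $\dot w$, and the dot is omitted when the choice does not matter.

We fix an invariant nondegenerate symmetric form on $\fr g$, positive definite on the real span of the cocharacters of $T$. For a subtorus $S\subset T$, let $\fr a_S$ be the orthogonal of $\fr s$ in $\fr t$. The group $G^S$ is connected reductive with Borel subgroup $B^S=TU^S$. Its coroots lie in $\fr a_S$, so none of its roots vanishes on $\fr a_S$. If a group $K\supset S$ acts transitively on $Z$, then the $K^S$-orbits in $Z^S$ are open and closed, as one sees on tangent spaces.

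\subsection{Families of orbits}

Let a connected linear algebraic group act on a variety $Z$. By Rosenlicht's theorem, $Z$ is a finite disjoint union of stable locally closed subvarieties which admit geometric quotients. A \emph{family} of orbits is an irreducible locally closed subvariety of one of these quotients. We do not distinguish two families which share a dense open subset. A set $\mathscr A$ of orbits is \emph{constructible} if its union is constructible; it is then a finite disjoint union of families.

Any two partitions of $Z$ as above have a common refinement, and a bijective morphism is piecewise an isomorphism. Hence the dimension of $\mathscr A$, the number of its families of that dimension, and its class $[\mathscr A]$ in the Grothendieck ring are well defined. They are preserved by bijections with constructible graph.

\subsection{Orbits of solvable groups}

Let $K=TR$, where $R$ is a closed subgroup of $U$ normalized by $T$, and let $\sO=Kx$ be a $K$-orbit. The image of $K_x$ in $K/R=T$ does not depend on $x$. Its identity component $S_\sO$ is the \emph{type} of $\sO$, and $\dim T/S_\sO$ is the \emph{rank} of $\sO$. Every maximal torus of $K_x$ projects isomorphically onto $S_\sO$, and
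\begin{equation}\label{eq:dim}
\dim\sO=\dim T/S_\sO+\dim Rx .
\end{equation}

We call $x$ \emph{standard} if $K_x=T_xR_x$; then $S_\sO=T_x^\circ$. Every orbit contains standard points. This remains true over any field of characteristic zero for an orbit with a rational point, by the existence and the conjugacy of Levi factors in trigonalizable groups \cite[Chapter~16]{Mi}. It follows that only finitely many types occur in a $K$-variety $Z$. The orbits of a given type form a constructible set, because $KZ^S$ is the union of the orbits whose type contains $S$.

\begin{lemma}[cf.\ \cite{Re}]\label{lem:fixed}
Let $Z$ be a $K$-variety and let $S\subset T$ be a subtorus. If $x\in Z^S$, then $Kx$ and $K^Sx$ have the same type. The map $\sO\mapsto\sO^S$ is a bijection from the $K$-orbits of type $S$ in $Z$ onto the $K^S$-orbits of type $S$ in $Z^S$.
\end{lemma}

\begin{proof}
A maximal torus of $K_x$ containing $S$ lies in $K^S$, whence the first claim. Let $\sO$ be of type $S$. Then $\sO^S$ contains the standard points. If $x,kx\in\sO^S$, then $S$ and $k^{-1}Sk$ are maximal tori of $K_x$, so we may choose $k$ in the normalizer of $S$. As $K/R$ is commutative, $k$ centralizes $S$. Thus $\sO^S$ is a single $K^S$-orbit, and the second claim follows.
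\end{proof}

We will use the following result in Theorem~\ref{thm:admissible}.

\begin{theorem}[{\cite{Vi}, \cite[\S2]{Kn2}}]\label{thm:VK}
Let $Y$ be an irreducible $G$-variety, and let $c(Y)$ be the codimension of a general $B$-orbit. Then every family of $B$-orbits in $Y$ has dimension at most $c(Y)$, and no $B$-orbit has larger rank than a general one.
\end{theorem}

\section{Subtori and associated slices}\label{s:slices}

In this section and in the next one, $H$ is an arbitrary closed subgroup of $G$ and $X=G/H$. Given a subtorus $S\subset T$ and $x\in X^S$, we write
$$
L=G^S,\qquad r=\dim T/S,\qquad \delta(S,x)=\dim U^S-\dim L_x/S .
$$
If $x=gH$, then $\delta(S,x)=\delta(g^{-1}Sg)$ in the notation of the introduction. This number is constant on the component $Lx$ of $X^S$.

\subsection{The structure of the slices}

We call $\xi\in\fr a_S$ \emph{generic} if no root of $L$ vanishes on $\xi$, and $\xi\notin\fr a_{S'}$ for each of the finitely many tori $S'\supsetneq S$ of the form $T_x^\circ$ with $x\in X$. The generic elements form a dense open subset $\fr a_S^\circ\subset\fr a_S$. Define
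$$
\Sigma_S=\{(x,\xi)\in X^S\times\fr a_S^\circ:\ \xi\perp\fr g_x\}.
$$
The fiber $\Sigma_{S,\xi}$ over $\xi$ is a closed $T$-stable subvariety of $X$, which we call a \emph{slice}. The nontrivial $S$-weight spaces of $\fr g$ are orthogonal to $\xi$, so the condition $\xi\perp\fr g_x$ is equivalent to $\xi\perp\fr l_x$. It implies $\xi\perp\fr t_x$, hence
\begin{equation}\label{eq:stab}
T_x^\circ=S\quad\text{for all }x\in\Sigma_{S,\xi}.
\end{equation}
From now on, orthogonals of subspaces of $\fr l$ are taken in $\fr l$.

\begin{proposition}\label{prop:smooth}
The projection $\Sigma_S\to\fr a_S^\circ$ is smooth, and $\Sigma_{S,\xi}$ has dimension $r+2\delta(S,x)$ at $x$.
\end{proposition}

\begin{proof}
Let $(x,\xi)\in\Sigma_S$, and consider
\begin{equation}\label{eq:f}
f:L\times\fr a_S^\circ\longrightarrow\fr s^\perp,\qquad f(g,\zeta)=g^{-1}\zeta .
\end{equation}
We have $(gx,\zeta)\in\Sigma_S$ if and only if $f(g,\zeta)\in\fr l_x^\perp$. Since $\xi$ is regular in $\fr l$, the orthogonal of $[\fr l,\xi]+\fr l_x^\perp$ is $\fr t\cap\fr l_x$, which equals $\fr s$ by \eqref{eq:stab}. So $f(\cdot,\xi)$ is transversal to $\fr l_x^\perp\subset\fr s^\perp$ at the identity. This proves smoothness, and shows that $\Sigma_{S,\xi}$ has codimension $\dim L_x/S$ in $Lx$. Its dimension is therefore $\dim L/S-2\dim L_x/S=r+2\delta(S,x)$.
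\end{proof}

The next proposition is the main point. The dimension of the intersection of an orbit with a slice does not depend on the dimension of the orbit.

\begin{proposition}\label{prop:leaf}
Let $\xi\in\fr a_S^\circ$. A $B$-orbit $\sO$ meets $\Sigma_{S,\xi}$ if and only if it has type $S$. In this case let $x\in\sO$ be standard and set $D=T_x$. Then there are a $D/S$-module $C$ of dimension $\delta(S,x)$ and a $T$-equivariant isomorphism
$$
\sO\cap\Sigma_{S,\xi}\simeq T\times^DC .
$$
Moreover the preimage of $\sO$ in $\Sigma_S$ is irreducible.
\end{proposition}

\begin{proof}
If $x\in\sO\cap\Sigma_{S,\xi}$, then $S\subset S_\sO$ and $\xi\perp\fr b_x+\fr u$. Hence $\xi\in\fr a_{S_\sO}$, and $S_\sO=S$ because $\xi$ is generic.

Suppose conversely that $\sO$ has type $S$. Let $x$ be standard and put $R=U^S_x$. By Lemma~\ref{lem:fixed} we have $\sO^S=B^Sx\simeq T\times^D(U^S/R)$. As $\xi$ is regular in $\fr l$, the map $u\mapsto u^{-1}\xi$ is an isomorphism $U^S\to\xi+\fr u^S$. The point $ux$ lies in $\Sigma_{S,\xi}$ if and only if $u^{-1}\xi$ lies in
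\begin{equation}\label{eq:A}
A=(\xi+\fr u^S)\cap\fr l_x^\perp .
\end{equation}
This affine space is not empty, because $\fr u^S+\fr l_x^\perp=(\fr b^S\cap\fr l_x)^\perp=(\fr s+\fr r)^\perp$ contains $\xi$. Its direction $V=(\fr b^S+\fr l_x)^\perp$ has dimension $\delta(S,x)+\dim R$. The group $DR$ acts on $A$, and we must show that $A/R$ is a $D$-module.

Let $\fr r_i$ and $V_i$ be the intersections of $\fr r$ and $V$ with the sum of the root spaces of height at least $i$, and set $R_i=\exp\fr r_i$. If $y\in\fr r_i$ and $\zeta\in A$, then $\exp(y)\zeta-\zeta$ lies in $V_i$, and it is congruent to $[y,\xi]$ modulo terms of height greater than $i$. Since $\operatorname{ad}\xi$ is invertible on $\fr u^S$, it follows that $R_i$ acts on $A/V_{i+1}$ by translations, through a $D$-equivariant injection
$$
\fr r_i/\fr r_{i+1}\longrightarrow V_i/V_{i+1}.
$$
Choose a $D$-submodule $C_i\subset V_i$ which maps isomorphically onto a complement of the image. Set $C=\bigoplus_i C_i$, and choose a $D$-fixed point $\eta\in A$.

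We claim that the action map $R\times(\eta+C)\to A$ is bijective. A point of $\eta+C+V_i$ can be moved into $\eta+C+V_{i+1}$ by an element of $R_i$, which gives surjectivity. Suppose that an element of $R_i\smallsetminus R_{i+1}$ takes $\zeta\in\eta+C$ to $\zeta'\in\eta+C$. Then $\zeta'-\zeta\in C\cap V_i$ has a nonzero class in $V_i/V_{i+1}$ which lies in the images of both $\fr r_i$ and $C_i$, a contradiction. The map is thus a bijective morphism of smooth varieties, hence an isomorphism, and $A/R\simeq C$.

Finally, as $\xi$ varies in $\fr a^\circ_S$, the spaces $A$ fill an open subset $\Omega$ of the vector space $\fr b^S\cap\fr l_x^\perp$. The preimage of $\sO$ in $\Sigma_S$ is the image of $T\times\Omega$ under $(t,u^{-1}\xi)\mapsto(tux,\xi)$, so it is irreducible.
\end{proof}

\subsection{Packets of orbits}

Let $\sF$ be the set of the connected components of all the varieties $\Sigma_S$, each taken together with its torus $S$. It is a finite set, and its members are smooth, irreducible and $T$-stable. By Proposition~\ref{prop:leaf}, every $B$-orbit meets the projection to $X$ of exactly one of them.

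\begin{definition}
The \emph{packet} $\sB_F\subset\sB(X)$ attached to $F\in\sF$ is the constructible set of the orbits which meet the projection of $F$. If $F\subset\Sigma_S$, we set $\delta(F)=\delta(S,x)$ for any $(x,\xi)\in F$.
\end{definition}

Let $F_\xi\subset X$ be the fiber of $F$ over $\xi\in\fr a_S^\circ$. By Sumihiro's theorem it is covered by $T$-stable affine open subsets, in which all $T$-orbits are closed by \eqref{eq:stab}. Hence the geometric quotient $F_\xi/T$ exists, as a possibly non-separated variety. Notice that for $x\in X^S$ the map $gx\mapsto g^{-1}\xi$ gives an identification
\begin{equation}\label{eq:reduction}
(\Sigma_{S,\xi}\cap Lx)/T\simeq(L\xi\cap\fr l_x^\perp)/L_x .
\end{equation}

\begin{theorem}\label{thm:packet}
Let $F\in\sF$ and $\delta=\delta(F)$. The packet $\sB_F$ has dimension $\delta$ and contains exactly one family of this dimension. In particular it is a single orbit if and only if $\delta=0$. For every generic $\xi$ the variety $F_\xi/T$ is irreducible of dimension $2\delta$, and
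$$
[F_\xi/T]=\LL^{\delta}\,[\sB_F].
$$
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:smooth} and \ref{prop:leaf} we have $\dim F=2r+2\delta$, and all the fibers of the surjection $F\to\sB_F$ have dimension $2r+\delta$. Therefore $\dim\sB_F=\delta$. The preimage of a family of dimension $\delta$ is dense in $F$, so there is only one such family.

Every connected component of the smooth variety $F_\xi$ has dimension $r+2\delta$. It is a union of fibers of $F_\xi\to\sB_F$, since these are irreducible, and they have dimension $r+\delta$. So its image contains a family of dimension $\delta$. Different components have disjoint images, hence $F_\xi$ is irreducible.

Consider now a family in $\sB_F$, with function field $k$. Its generic member is a homogeneous space for the split solvable group $B_k$. Hence it has a $k$-point \cite[Theorem~15.11]{Bo}, which we may take to be standard. The construction in the proof of Proposition~\ref{prop:leaf} is then defined over $k$. Moreover the subgroup $D\subset T_k$ and the $D$-module $C$ come from $\C$, since $T$ is split. Thus the preimage in $F_\xi/T$ of a dense open subset $\mathscr A$ of the family is isomorphic to $\mathscr A\times C/D$. Decomposing $C$ into the coordinate tori of an eigenbasis, on which the finite group $D/S$ acts by translations, we get $[C/D]=\LL^\delta$. The formula follows by noetherian induction.
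\end{proof}

\subsection{Admissible tori}

The Weyl group acts on $\sF$ through $(x,\xi)\mapsto(\dot wx,w\xi)$. Let $F$ be a component of $\Sigma_S$ and let $(gH,\xi)\in F$. Since $F$ projects into a single $L$-orbit, the $H$-conjugacy class of the torus $g^{-1}Sg\subset H$ depends only on $F$, and indeed only on its $W$-orbit.

\begin{theorem}\label{thm:admissible}
This construction gives a bijection from $\sF/W$ onto the set of $H$-conjugacy classes of admissible tori.
\end{theorem}

\begin{proof}
We first show that the Weyl group $W_L$ of $L$ permutes transitively the components of $\Sigma_S$ lying over a given component $Y=Lx$ of $X^S$. The map $f$ of \eqref{eq:f} is a principal $N_L(T)$-bundle over an open subset of $\fr s^\perp$. Hence $f^{-1}(\fr l_x^\perp)$ is a principal $N_L(T)$-bundle over an open subset of the vector space $\fr l_x^\perp$. The base is connected, and the claim follows.

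Suppose that $F$ and $F'$, lying over $Y\subset X^S$ and $Y'\subset X^{S'}$, give the same class. Then some $g\in G$ takes $(S,Y)$ to $(S',Y')$. Since $gTg^{-1}$ and $T$ are maximal tori of $G^{S'}$, we may choose $g\in N_G(T)$. By the previous paragraph $F'\in WF$, so our map is injective.

Every class of tori in $H$ comes from a pair $(S,x)$ with $S\subset T$ and $x\in X^S$. By Lemma~\ref{lem:fixed} and Proposition~\ref{prop:leaf}, the class is in the image if and only if $Y=Lx$ contains a $B^S$-orbit of type $S$. Let $y$ be a standard point of a general $B^S$-orbit in $Y$, and let $S_1\supset S$ be the type of this orbit. Regarding $Y$ as an $L$-variety, we have
\begin{equation}\label{eq:ineq}
\delta(S,x)+\dim S_1/S\ \leqslant\ c(Y)\ \leqslant\ \delta(S_1,y).
\end{equation}
Indeed the left-hand side equals $\dim Y-\dim B^S/S_1$. The second inequality is Theorem~\ref{thm:packet}, applied to the packet of $Y$ which contains the general orbits. Write $y=gx$ with $g\in L$, so that $S\subset g^{-1}S_1g\subset G_x$. If $S$ is admissible in $G_x$, then $\delta(S_1,y)\leqslant\delta(S,x)$. Hence $S_1=S$, and the class is in the image.

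Suppose conversely that $Y$ contains an orbit of type $S$. Then $S_1=S$ by Theorem~\ref{thm:VK}, so $c(Y)=\delta(S,x)$ by \eqref{eq:ineq}. Let $S\subset S'\subset G_x$ be a torus. Moving $S'$ and $x$ by an element of $L$, we may assume that $S'\subset T$. By \eqref{eq:ineq} for the pair $(S',x)$ we have $\delta(S',x)\leqslant\delta(S_1',y')$, where $y'\in Y$ is fixed by $S_1'$ and $B^{S'}y'$ has type $S'_1$. By Lemma~\ref{lem:fixed} the orbit $B^Sy'$ has type $S_1'$ as well, so $\delta(S_1',y')$ is the dimension of a packet of $Y$. It is at most $c(Y)$ by Theorem~\ref{thm:VK}, and $S$ is admissible.
\end{proof}

\section{The Weyl group action on the set of all orbits}\label{s:action}

Let $\alpha$ be a simple root and $x\in X$. The $B$-orbits in $P_\alpha x$ correspond to the orbits on $B\backslash P_\alpha\simeq\PP^1$ of the image $K$ of $(P_\alpha)_x$ in $\mathrm{PGL}_2$. Suppose that $K$ is infinite. We recall from \cite[\S3]{Kn2} that $P_\alpha x$ then consists of at most three orbits, and that at most two of them have the same rank. If two have the same rank, then at least one of these corresponds to a fixed point of $K$. For spherical $H$, Knop lets $s_\alpha$ exchange the two orbits of equal rank, if there are such, and fix the others.

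\begin{example}\label{ex:braid}
One could use the same rule for every $H$, letting $s_\alpha$ act trivially when $K$ is finite. This does not define an action of $W$. Let $G=\mathrm{SL}_2\times\mathrm{SL}_2$, and let $H\simeq\C$ act diagonally by translations on $\PP^1\times\PP^1$. One simple reflection would exchange the orbits $\{(\infty,\infty)\}$ and $\C\times\{\infty\}$, the other would exchange $\{(\infty,\infty)\}$ and $\{\infty\}\times\C$, and each would fix all the remaining orbits. These two transpositions do not commute.
\end{example}

\begin{lemma}\label{lem:move}
Let $F\in\sF$ and $(x,\xi)\in F$, and suppose that $s_\alpha F\neq F$. Then $B\dot s_\alpha x$ is the unique orbit in $P_\alpha x$, different from $Bx$, which has the same rank as $Bx$.
\end{lemma}

\begin{proof}
Let $S$ be the type of $Bx$. The orbit $B\dot s_\alpha x$ belongs to $\sB_{s_\alpha F}$, so it differs from $Bx$ and has the same rank. It remains to show that $K$ is infinite.

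Suppose that $K$ is finite. Then $(P_\alpha)_x^\circ$ lies in the radical of $P_\alpha$. In particular $\alpha$ is trivial on $S$, so the Levi subgroup $L_\alpha\supset T$ of $P_\alpha$ lies in $L$. For $g\in L_\alpha$ we have $gx\in X^S$ and $B_{gx}^\circ=gB_x^\circ g^{-1}$. Hence $Bgx$ has type $S$, and $\dim(\fr b^S\cap\fr l_{gx})$ does not depend on $g$. As in \eqref{eq:A}, the affine spaces $(\xi+\fr u^S)\cap\fr l_{gx}^\perp$ are therefore nonempty and of constant dimension, so they form an affine bundle over $L_\alpha$. The map $(g,u^{-1}\xi)\mapsto ugx$ sends this bundle onto a connected subset of $\Sigma_{S,\xi}$ which meets every $B$-orbit in $P_\alpha x=BL_\alpha x$. All these orbits then lie in $\sB_F$, a contradiction.
\end{proof}

Given $\sO\in\sB_F$, choose $(x,\xi)\in F$ with $x\in\sO$ and define
\begin{equation}\label{eq:action}
s_\alpha\cdot\sO=\begin{cases}\sO&\text{if }s_\alpha F=F,\\ B\dot s_\alpha x&\text{if }s_\alpha F\neq F.\end{cases}
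\end{equation}
By Lemma~\ref{lem:move} this does not depend on $(x,\xi)$. We obtain an involution of $\sB(X)$ which maps $\sB_F$ onto $\sB_{s_\alpha F}$.

\begin{theorem}\label{thm:action}
The involutions \eqref{eq:action} define an action of $W$ on $\sB(G/H)$, and $w\cdot\sB_F=\sB_{wF}$. If $H$ is spherical, this is Knop's action.
\end{theorem}

\begin{proof}
Let $\alpha\neq\beta$ be simple roots, let $m$ be the order of $s_\alpha s_\beta$, and let $\sO$ and $(x,\xi)\in F$ be as above. Consider the graph on the orbit $\langle s_\alpha,s_\beta\rangle F$ in which every vertex $F'$ is joined to $s_\alpha F'$ and to $s_\beta F'$.

If this graph has no loops, then each letter of the word $(s_\alpha s_\beta)^m$ acts by the second rule in \eqref{eq:action}. The word therefore takes $\sO$ to $B(\dot s_\alpha\dot s_\beta)^mx=\sO$. If the graph has a loop, it is a path with a loop at each end, and the word describes a closed walk in it. Loops act as the identity, and the two directions of an edge give mutually inverse bijections of packets. Since a path is a tree, the word again fixes $\sO$. This proves the braid relations.

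Suppose that $H$ is spherical. Then every packet is a single orbit by Theorem~\ref{thm:packet}. If $\sO$ is the only orbit of its rank in $P_\alpha\sO$, then $s_\alpha\cdot\sO=\sO$ by Lemma~\ref{lem:move}. If there are two orbits of the same rank, we may assume that $\sO$ corresponds to a fixed point of $K$, that is, $(P_\alpha)_x\subset B$. Then $\dot s_\alpha x\notin\sO$, so $s_\alpha F\ne F$, and the two orbits are exchanged.
\end{proof}

\section{Combinatorial parameters in the strongly solvable case}\label{s:solvable}

From now on $H=T_HH^\ru$ is a closed subgroup of $B$, and we use the notation of the introduction.

\subsection{The root system associated with a closed set of weights}

Order the positive roots by increasing height. The root subgroups in each final segment generate a normal subgroup of $U$. Multiplying these subgroups by $H^\ru$ and omitting repetitions, we get a chain $U=U_0\supset\dots\supset U_n=H^\ru$ with $U_{j-1}=U_{\beta_j}\ltimes U_j$ for suitable roots $\beta_j$. The map
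\begin{equation}\label{eq:coord}
\A^n\longrightarrow U/H^\ru,\qquad(x_1,\dots,x_n)\longmapsto u_{\beta_1}(x_1)\cdots u_{\beta_n}(x_n)H^\ru
\end{equation}
is a $T_H$-equivariant isomorphism, and the weights of $T_H$ on $\A^n$ form the list $\overline\Psi$. Thus $Z=B/H$ is isomorphic to $T\times^{T_H}\A^n$. The groups $T_z^\circ$ with $z\in Z$ are precisely the tori $S_I$ with $I$ closed, and $S_I$ determines $I$. The fixed locus $Z_I=Z^{S_I}$ is irreducible, and
\begin{equation}\label{eq:ZI}
\dim Z_I=\dim T/S_I+\delta(I).
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $\Psi\subset\Phi^+$ be a subset such that $\Phi^+\smallsetminus\Psi$ is closed under sums of roots. Then $\Z\Psi$ is generated by the simple roots which occur in the supports of the elements of $\Psi$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Psi$, and let $\beta\ne\alpha$ be a positive root with $s_\alpha\beta\in\Phi^-$. The $\alpha$-string through $\beta$ contains a positive root $\beta'$ such that $\beta'-\alpha$ is a negative root. One of $\beta'$ and $\alpha-\beta'$ lies in $\Psi$, hence $\beta\in\Z\Psi$. So $\Z\Psi$ contains all the inversions of $s_\alpha$. If $s_\alpha=s_{\gamma_1}\cdots s_{\gamma_l}$ is a reduced expression, these are the roots $s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j$, and they generate the same lattice as $\gamma_1,\dots,\gamma_l$. This lattice contains $\alpha$, hence the support of $\alpha$.
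\end{proof}

Fix a closed set $I$, and write $S=S_I$ and $L=G^S$. Applying the lemma to the subset $\Psi_I$ of the root system of $L$, we see that $G_I$ is the Levi subgroup of a parabolic subgroup $P\supset B^S$ of $L$, and that $P^\ru\subset H$. Therefore $H^S=H_IP^\ru$, and we have the following consequences.
\begin{itemize}
\item[a)] $Z_I=B^S/H^S=B_I/H_I$, and $P^\ru$ acts trivially on it.
\item[b)] $X_I=G_I/H_I=P/H^S$ is closed in $X^S$. For $x\in X_I$ we have $\fr l_x=(\fr g_I)_x\oplus\fr p^\ru$. Moreover $\delta(S,x)=\delta(I)$, whether this is computed in $X$ or in $X_I$.
\item[c)] If $\alpha$ is a simple root of $\Phi_I^+$, then $U_\alpha$ acts nontrivially on $Z_I$.
\end{itemize}
To see c), notice that otherwise $\fr h$ would contain the ideal of $\fr b_I$ generated by $e_\alpha$. This ideal contains every root vector of $\fr b_I$ with $\alpha$ in its support, and one of these roots is active.

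For $v\in W_I$ we set $B_{I,v}=B_I\cap v^{-1}B_Iv=TU_{I,v}$. By the Bruhat decomposition of $G_I$, the map $z\mapsto B_Ivz$ identifies $\sC_I$ with the disjoint union, over $v\in W_I$, of the sets
$$
\sC_{I,v}=\{B_{I,v}\text{-orbits of type }S_I\text{ in }Z_I\}.
$$
If $v\neq w_I$, then $U_{I,v}$ contains a simple root subgroup of $G_I$, so it acts nontrivially on $Z_I$ by c).

\subsection{Reduced pairs and packets}

\begin{theorem}\label{thm:solvable}
Let $H$ be a closed subgroup of $B$.
\begin{itemize}
\item[i)] The orbits $\sO_{w,I,\gamma}=Bww_I\gamma$, with $(w,I)$ reduced and $\gamma\in\sC_I$, are distinct and exhaust $\sB(G/H)$.
\item[ii)] The set $\sC_I$ has dimension $\delta(I)$ and contains exactly one family of this dimension. The variety $\cM_I$ is irreducible, and $[\cM_I]=\LL^{\delta(I)}[\sC_I]$.
\item[iii)] The packets of $G/H$ are the sets $\{\sO_{w,I,\gamma}:\gamma\in\sC_I\}$.
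\item[iv)] For $\sigma\in W$ we have $\sigma\cdot\sO_{w,I,\gamma}=\sO_{w',I,\gamma}$, where $(w',I)$ is the reduced pair with $w'\in\sigma wW_I$.
\end{itemize}
\end{theorem}

\begin{proof}
i) Let $\sigma\in W$ and $B_\sigma=B\cap\sigma^{-1}B\sigma$. The $B$-orbits lying over the cell $B\sigma B/B$ correspond to the $B_\sigma$-orbits in $Z$, via $z\mapsto B\sigma z$. Each of the latter has type $S=S_I$ for a unique closed set $I$. By Lemma~\ref{lem:fixed}, those of type $S$ correspond to the $B_\sigma^S$-orbits of type $S$ in $Z_I$.

Since $\sigma^{-1}(\Phi^+)\cap\Phi_I$ is a system of positive roots for $\Phi_I$, we can write uniquely $\sigma=ww_Iv$ with $(w,I)$ reduced and $v\in W_I$. Then $B_\sigma\cap G_I=B_{I,v}$, and by a) the orbits in question are the elements of $\sC_{I,v}$. As $ww_I$ conjugates $B_I$ into $B$, we have $B\sigma z=Bww_I(B_Ivz)$ for $z\in Z_I$. This proves i).

ii) The set $\sC_{I,w_I}$ consists of $T$-orbits. It is the disjoint union of the tori $(\C^*)^J/T_H$, where $J$ runs over the subsets of $I$ with $\rk J=\rk I$. Only $J=I$ gives a torus of dimension $\delta(I)$.

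Let $v\ne w_I$. By \eqref{eq:dim} and \eqref{eq:ZI}, a family of dimension $\delta(I)$ in $\sC_{I,v}$ would cover a dense subset of $Z_I$ and would consist of orbits on which $U_{I,v}$ acts trivially. This is impossible.

Now $\sC_I$ is a union of packets of $X_I$, and by b) and Theorem~\ref{thm:packet} each of them has dimension $\delta(I)$. Therefore $\sC_I$ is a single packet, and ii) follows from Theorem~\ref{thm:packet} and \eqref{eq:reduction}.

iii) Let $F_I$ be the preimage of $X_I$ in $\Sigma_S$. By b) it is closed in $\Sigma_S$, and it is a nonempty open subset of the analogous variety for the $G_I$-space $X_I$. The latter is irreducible, since $\sC_I$ is a single packet. By Proposition~\ref{prop:smooth} and b), $F_I$ has the same dimension as the component of $\Sigma_S$ which contains it. Hence $F_I\in\sF$, and clearly $F_I$ is stable under $W_I$. If $(w,I)$ is reduced, the packet attached to $wF_I=ww_IF_I$ consists of the orbits $Bww_I\gamma$ with $\gamma\in\sC_I$. By i) there are no other packets, and the stabilizer of $F_I$ is exactly $W_I$.

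iv) We may assume that $\sigma=s_\alpha$ is a simple reflection. If $s_\alpha wW_I=wW_I$, the claim is the first case of \eqref{eq:action}. Otherwise $w^{-1}\alpha\notin\Phi_I$, so $(s_\alpha w,I)$ is reduced, and the claim is the second case of \eqref{eq:action}.
\end{proof}

This completes the proofs of Theorems~\ref{main1} and \ref{main2}. Looking at the orbits over the open cell, we also see that $c(G/H)=\delta(\overline\Psi)$, which is the largest of the numbers $\delta(I)$.

\begin{remark}
If $H$ is spherical, the unique element of $\sC_I$ is $B_Iw_I\mathscr U_I$, where $\mathscr U_I$ is the open $T$-orbit in $Z_I$. Then $\sO_{w,I,\gamma}=Bw\mathscr U_I$, which is the parametrization of \cite{GP}.

The polytope model and the upper bound of \cite{GP} also have analogues for packets. Indeed $\Phi_I$ determines $Z_I=B_IH/H$, hence $I$. So, for a regular weight $\lambda$, the map $(w,I)\mapsto\operatorname{conv}(wW_I\lambda)$ is injective and $W$-equivariant on the set of packets. For the same reason the number of packets is at most $\sum_{\Phi'}|W/W_{\Phi'}|$, where $\Phi'$ runs over all the parabolic subsystems of $\Phi$. Equality holds for $H=T$.
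\end{remark}

\subsection{Normal forms}

Representatives for the elements of $\sC_I$ can be obtained by the classical elimination method for unipotent groups (cf.\ \cite{BH}). Take coordinates as in \eqref{eq:coord} on $U_I/H_I^\ru\simeq\A^{|I|}$, where $U_I=U\cap G_I$. Their weights form the list $I$. Let $v\in W_I$ and $x\in\A^{|I|}$. An index $j$ is a \emph{pivot} at $x$ if some vector of the tangent space $\fr u_{I,v}x$ has its first nonzero coordinate in position $j$. We call $x$ \emph{$v$-normal} if $x_j=0$ for every pivot $j$.

\begin{proposition}\label{prop:normal}
The map $x\mapsto B_{I,v}x$ identifies $\sC_{I,v}$ with the set of $T_H$-orbits of those $v$-normal points whose nonzero coordinates have weights spanning the same space as $I$.
\end{proposition}

\begin{proof}
Set $R=U_{I,v}$. The $B_{I,v}$-orbits in $Z_I$ correspond to the $T_HR$-orbits in $\A^{|I|}$. The projections $\A^j\to\A^{j-1}$ onto the first coordinates are $R$-equivariant. The stabilizer in $R$ of $(x_1,\dots,x_{j-1})$ is unipotent, so it acts on the line above this point either trivially or transitively. The second case occurs exactly when $j$ is a pivot. By induction on $j$, every $R$-orbit contains a unique $v$-normal point.

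The $v$-normal points form a $T_H$-stable set. By uniqueness, each $T_HR$-orbit meets this set in one $T_H$-orbit, and a $v$-normal point $x$ is standard. Its orbit therefore has type $(T_H)_x^\circ$, which equals $S_I$ exactly under the stated condition.
\end{proof}

\section{The limits of a combinatorial classification}\label{s:small}

\subsection{Complexity one}

Suppose that $\delta(I)=1$, and let $\Gamma_I=\sC_{I,w_I}$ be the set of $T$-orbits of codimension one in $Z_I$. As we saw in the proof of Theorem~\ref{thm:solvable}, it consists of a copy of $\C^*$ and of one point for each weight which occurs in the linear relation on $I$. For $\theta\in\Gamma_I$, let $R_\theta$ be the set of roots $\alpha\in\Phi_I^+$ such that $U_\alpha$ does not fix the points of $\theta$.

Call $\alpha\in\Phi_I^+$ \emph{horizontal} if $TU_\alpha$ has a dense orbit in $Z_I$. Two horizontal roots are \emph{parallel} if they define vector fields on $Z_I$ which are proportional over $\C(Z_I)$. Let $\Gamma'_I$ be the set of parallelism classes. For $\theta\in\Gamma_I'$, let $R_\theta$ be the set of roots $\alpha\in\Phi_I^+\smallsetminus\theta$ such that $U_\alpha$ acts nontrivially on $Z_I$.

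\begin{theorem}\label{thm:one}
Suppose that $\delta(I)=1$, and let $v\in W_I$. The set $\sC_{I,v}$ consists of the following orbits:
\begin{itemize}
\item[i)] the $T$-orbits $\theta\in\Gamma_I$ such that $v(R_\theta)\subset\Phi^-$;
\item[ii)] an open orbit, which occurs if and only if $v\ne w_I$ and $v(R_\theta)\subset\Phi^-$ for some $\theta\in\Gamma'_I$. In this case $\theta$ is unique.
\end{itemize}
\end{theorem}

\begin{proof}
The condition $v(R_\theta)\subset\Phi^-$ means that $R_\theta$ contains no root of $U_{I,v}$. By \eqref{eq:dim} and \eqref{eq:ZI}, an orbit $B_{I,v}z$ has type $S_I$ in exactly two cases: either it has codimension one and $U_{I,v}$ fixes $z$, or it is open and $\dim U_{I,v}z=1$. The first case gives i). The second case occurs if and only if $U_{I,v}$ acts nontrivially, and those of its roots which act nontrivially are horizontal and pairwise parallel. This gives ii).
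\end{proof}

\begin{example}
Let $G=\mathrm{SL}_3$ and $H=T$. The closed sets are the empty set, three singletons and $I=\Phi^+$. The first four give $6+3\cdot3$ packets consisting of a single orbit. For the last one we have $[\Gamma_I]=\LL+2$, with $R_\theta=\Phi^+$ for all $\theta\in\Gamma_I$. The two simple roots are horizontal and no two roots are parallel, so ii) gives two more orbits. Hence $[\sC_I]=\LL+4$ and $[\sB(G/T)]=\LL+19$.
\end{example}

\subsection{Complexity two}

\begin{lemma}\label{lem:rational}
Let $\alpha$ be a simple root and $\phi\in\fr u^*$. If the function $f(u)=\phi(ue_\alpha)$ is not identically zero on $U$, then every irreducible component of its zero locus is rational.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is irreducible. If it is simply laced, we regard all roots as long. Let $g$ be an irreducible factor of $f$.

Let $y$ be a $U$-conjugate of a long positive root vector. Then $(\operatorname{ad}y)^2\fr u=0$. So $f(\exp(ty)u)$, and hence $g(\exp(ty)u)$, has degree at most one in $t$. The action of $\exp(\C y)$ on $U$ is the translation of one coordinate in a suitable isomorphism $U\simeq\A^N$. If $g$ has degree one in $t$ for some $y$, its zero locus is therefore rational. Otherwise $g$ is invariant under the normal subgroup $U'$ generated by the long root subgroups. In the simply laced case $U'=U$, and we are done.

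In the remaining cases $U=U'\rtimes U''$, where $U''$ is generated by the short simple root subgroups. It is a maximal unipotent subgroup of a group of type $\mathsf A_k$, and $g$ is a function on $U''$. Choose $u'\in U'$ such that $f_0(u)=f(u'u)$ is not identically zero on $U''$. Then $g$ divides $f_0$, and $f_0(u)=\phi'(ue_\alpha)$ for some linear form $\phi'$.

If $\alpha$ is short, we conclude by the simply laced case. If $\alpha$ is long, then $e_\alpha$ is a lowest weight vector for $\mathrm{SL}_{k+1}$. It is either invariant, or it generates the $m$-th symmetric power of the standard module or of its dual, where $m=2$, or $m=3$ and $k=1$. Thus $f_0$ is a polynomial of degree at most $m$ in $k$ of the matrix entries of $u$. The components of its zero locus are hyperplanes or irreducible quadrics, and these are rational.
\end{proof}

\begin{theorem}\label{thm:two}
If $\delta(I)\leqslant2$, then $\sC_I$ is a finite disjoint union of tori (including points) and rational curves. In particular $[\sB(G/H)]\in\Z[\LL]$ if $c(G/H)\leqslant2$.
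\end{theorem}

\begin{proof}
We saw that $\sC_{I,w_I}$ is a union of tori, and that $\dim\sC_{I,v}<\delta(I)$ for $v\neq w_I$. So it suffices to show that a one-dimensional family in $\sC_{I,v}$ is rational when $v\ne w_I$ and $\delta(I)=2$. Let $Z'\subset Z_I$ be the closure of the union of its orbits. By L\"uroth's theorem it is enough to prove that $Z'$ is unirational.

By \eqref{eq:dim} and \eqref{eq:ZI}, either $Z'=Z_I$, which is unirational, or $Z'$ is a divisor fixed pointwise by $U_{I,v}$. In the second case, choose a simple root $\alpha$ of $\Phi_I^+$ with $U_\alpha\subset U_{I,v}$. For $t\in T$ and $u\in U_I$, the point $tu^{-1}H_I$ is fixed by $U_\alpha$ if and only if $ue_\alpha\in\fr h_I^\ru$. By c) there is $\phi\in\fr u_I^*$, vanishing on $\fr h_I^\ru$, such that $f(u)=\phi(ue_\alpha)$ is not identically zero. The preimage of $Z'$ in $T\times U_I$ is a divisor contained in the zero locus of $f$. Its components are rational by Lemma~\ref{lem:rational}.
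\end{proof}

\subsection{Higher complexity}

Let $Q=M\ltimes A$ be a parabolic subgroup containing $B$, with Levi subgroup $M\supset T$ and abelian unipotent radical $A$. We regard $A$ as a vector space. Let $S$ be a one-dimensional central torus of $M$ which acts on $A$ by a single nontrivial character. For every subspace $N\subset A$, the group $H=SN$ is a connected subgroup of $B$.

Set $B_M=B\cap M$ and $\mathcal B_M=M/B_M$. The $Q$-orbits in $G/B$ are indexed by the minimal representatives $w$ of $W_M\backslash W$. They have the form $M\times^{B_M}(A/A_w)$, where $A_w=A\cap wBw^{-1}$. For $y=gB_M$ write $A_w(y)=gA_wg^{-1}$. The group $H$ preserves the fiber over $y$, and its orbits in this fiber form the disjoint union of a point and of $\PP\big(A/(N+A_w(y))\big)$. A projectivized vector bundle has the same class as its dual, so we obtain
\begin{equation}\label{eq:abelian}
[\sB(G/H)]=|W_M\backslash W|\,[\mathcal B_M]+\sum_w[Y_w],
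\end{equation}
where $Y_w=\{(y,\psi)\in\mathcal B_M\times\PP(N^\perp):\psi(A_w(y))=0\}$ and $N^\perp\subset A^*$. If $G$ and $Q$ are products, each $Y_w$ is a fiber product over $\PP(N^\perp)$ of the analogous incidence varieties for the factors.

\begin{theorem}\label{thm:wild}
The following hold.
\begin{itemize}
\item[i)] For every elliptic curve $C$ there is a connected solvable subgroup $H$ of $G=\mathrm{Sp}_4\times\mathrm{Sp}_4$ with $c(G/H)=3$ and $[\sB(G/H)]\in[C]+\Z[\LL]$. In particular $[\sB(G/H)]\notin\Z[\LL]$.
\item[ii)] Let $\Lambda=\Z[\LL,(3\LL+3)^{-1}]$. The classes $[\sB(G/H)]$, where $G=(\mathrm{SL}_4)^k$ with $k\geqslant0$ and $H$ is connected solvable, span the $\Lambda$-module $K_0(\mathrm{Var}_\C)\otimes_{\Z[\LL]}\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
i) Take the Siegel parabolic subgroup in each factor. Its unipotent radical is $\mathrm{Sym}^2\C^2$, and for $y=[a]\in\PP^1$ the four subspaces $A_w(y)$ are $0$, $\C a^2$, $a\cdot\C^2$ and $\mathrm{Sym}^2\C^2$.

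Let $\tau\in C$ be a point of order two. The involutions $\iota_1(z)=-z$ and $\iota_2(z)=\tau-z$ commute and have no common fixed point. Hence the quotient maps $f_i:C/\iota_i\to C/\langle\iota_1,\iota_2\rangle$ are double covers $\PP^1\to\PP^1$ with disjoint branch loci. Their fiber product is smooth, and it is isomorphic to $C$. The fibers of $f_i$ form a pencil of binary quadratic forms. So we can choose a plane $N^\perp\subset A^*$ such that, for $\psi=(\psi_1,\psi_2)\in\PP(N^\perp)\simeq\PP^1$, the zero scheme of $\psi_i$ is $f_i^{-1}(\psi)$.

The four incidence varieties of the $i$-th factor are then $\PP^1\times\PP(N^\perp)$, the graph of $f_i$, the two ramification points of $f_i$, and the empty set. The fiber product of the two graphs is $C$, and the other fifteen fiber products have classes in $\Z[\LL]$. Thus \eqref{eq:abelian} gives $[\sB(G/H)]\in[C]+\Z[\LL]$, and the Hodge--Deligne polynomial shows that $[C]\notin\Z[\LL]$. Finally $\overline\Psi$ has four members and rank one, so $c(G/H)=3$.

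ii) In each factor take the stabilizer of a plane in $\C^4$, with unipotent radical $\C^2\otimes\C^2$. For $y=([a],[b])$ the six subspaces $A_w(y)$ are
$$
0,\quad \C a\otimes b,\quad a\otimes\C^2,\quad\C^2\otimes b,\quad a\otimes\C^2+\C^2\otimes b,\quad\C^2\otimes\C^2 .
$$
Put $p=\LL+1$. The disjoint union of the six incidence varieties is piecewise trivial over the bilinear forms of a given rank. Its fiber has class $p^2+p$ in rank two, $p^2+4p$ in rank one, and $6p^2$ in rank zero. Write $\psi=(\psi_1,\dots,\psi_k)$. The sum in \eqref{eq:abelian} is then obtained by expanding the function
\begin{equation}\label{eq:product}
\prod_{i=1}^k\Big(p^2+p+3p\,\mathbf 1_{\det\psi_i=0}+(5p^2-4p)\,\mathbf 1_{\psi_i=0}\Big)
\end{equation}
on $\PP(N^\perp)$, and replacing each characteristic function by the class of its support.

Let $\Lambda'$ be the span of the classes in the statement. It contains $1$, by the case $k=0$. Let $V\subset\PP(E)$ be defined by $k$ equations $\det\psi_i=0$, where the $\psi_i$ are $2\times2$ matrices of linear forms on $E$. We show by induction on $k$ that $[V]\in\Lambda'$. This is clear for $k=0$.

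If $E_0$ is the common kernel of the $\psi_i$, then $[V]=[\PP(E_0)]+\LL^{\dim E_0}[\overline V]$, where $\overline V\subset\PP(E/E_0)$ is defined by the same equations. So we may assume that $E_0=0$, and take $N^\perp=E$. One term in the expansion of \eqref{eq:product} gives $(3p)^k[V]$. Every other term is supported on a subvariety of a linear subspace, defined by fewer than $k$ equations of the same kind. Since $3p$ is invertible, \eqref{eq:abelian} and the inductive hypothesis give $[V]\in\Lambda'$.

Every projective variety is isomorphic to a linear section of a Veronese variety, and the latter is cut out by $2\times2$ determinants of coordinates. Since the classes of projective varieties generate the Grothendieck ring as a group, the proof is complete.
\end{proof}

\end{document}
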